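\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\RR{\mathbb{R}}
\newcommand\NN{\mathbb{N}}
\newcommand\HH{\mathbb{H}}
\newcommand\cP{\mathcal{P}}
\newcommand\one{\mathbf{1}}

\begin{document}

\title[On the restriction theorem for M\'etivier groups]
{On the Restriction Theorem for M\'etivier Groups:\\
a Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casarino and Ciatti stated a mixed norm restriction theorem for the
sublaplacian on a M\'etivier group. Their argument is known to apply
only to groups of $H$-type. We give a short proof for these groups
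which does not use the Koch--Ricci estimates. It covers all the stated
exponents except one endpoint on the Heisenberg group, where we show
that the inequality fails. For general M\'etivier groups the statement
is false, already in dimension six. We prove it in a smaller range.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Lebesgue space bounds for the spectral measure of a
sublaplacian on a two-step nilpotent Lie group.

Let $G$ be such a group, connected and simply connected. Write its Lie
algebra as $\mathfrak v\oplus\mathfrak z$, where $\mathfrak z=\RR^d$ is
the centre. A basis $\{X_j\}$ of $\mathfrak v$ determines the
sublaplacian $L=-\sum X_j^2$. We declare this basis orthonormal and
define skew-symmetric maps $J_\eta$ on $\mathfrak v$ by
\[
\langle J_\eta x,y\rangle=\eta\cdot[x,y],\qquad \eta\in\RR^d .
\]
Then $G$ is a \emph{M\'etivier group} \cite{Me} if $J_\eta$ is
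invertible for all $\eta\ne0$; in that case $\dim\mathfrak v=2n$ is
even. It is of \emph{$H$-type} \cite{K} if $J_\eta^2=-|\eta|^2I$. The
second condition involves $L$ as well as $G$. For $d=1$ it describes
the Heisenberg group $\HH_n$ with its standard sublaplacian.

For a Schwartz function $f$ and $\mu>0$ we put
\[
\cP_\mu f=\lim_{\varepsilon\to0+}\frac1{2\varepsilon}\,
\one_{[\mu-\varepsilon,\mu+\varepsilon]}(L)f .
\]
The Euclidean analogue of $\cP_\mu$ is governed by the following result
\cite[Ch.~IX]{St}. Here $S$ is the unit sphere of $\RR^d$, $\sigma$ is
its surface measure (counting measure if $d=1$), and
$p_*(d)=2(d+1)/(d+3)$.

\begin{theorem}[Stein--Tomas]\label{ST}
If $1\le r\le p_*(d)$, then
$\|\widehat h\|_{L^2(S,\sigma)}\le C\|h\|_{r}$ for all Schwartz
functions $h$ on $\RR^d$.
\end{theorem}

On $G$ we use exponential coordinates
$(x,u)\in\mathfrak v\times\mathfrak z$ and the mixed norms
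\[
\|f\|_{r,p}=\Big\|\,\|f(x,u)\|_{L^r(du)}\Big\|_{L^p(dx)} .
\]
Throughout the paper,
\[
1\le p\le2\le q\le\infty,\qquad 1\le r\le 2,\qquad
s=d\Big(\frac2r-1\Big),\qquad \theta=\frac1p-\frac1q .
\]
The inequality under study is
\begin{equation}\label{main}
\|\cP_\mu f\|_{r',q}\le C\mu^{s+n\theta-1}\|f\|_{r,p},
\end{equation}
with $C$ independent of $\mu>0$ and of the Schwartz function $f$.

D.~M\"uller \cite{Mu} proved \eqref{main} on $\HH_n$ for $r=1$, $p<2$
and $q=p'$. H.~Liu and Y.~Wang \cite{LW} proved it on groups of
$H$-type with $d\ge2$ for $p=q'=r\le p_*(d)$. V.~Casarino and P.~Ciatti
\cite[Theorem~1.3]{CC} asserted it on every M\'etivier group, for all
$p,q$ and all $r\le p_*(d)$.

Their argument establishes less than this. As L.~Niedorf points out
\cite[Remark after Lemma~2.1]{N1}, the description of the spectrum in
\cite[Proposition~4.5]{CC} requires $G$ to be of $H$-type. Also, the
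series in their final step diverges when $(d,p,q)=(1,2,2)$. Whether
restriction estimates hold on M\'etivier groups beyond those of
$H$-type is recorded as open in \cite{N2}, where weaker estimates are
obtained.

We shall see that \emph{the assertion of \cite{CC} is false as stated},
so we cannot prove it in that form. Our main purpose is to give a short
proof of the whole of the part that their argument covers.

\begin{theorem}\label{Htype}
Let $G$ be of $H$-type and $1\le r\le p_*(d)$. Then \eqref{main} holds
for all $1\le p\le2\le q\le\infty$, provided that
$(d,p,q)\ne(1,2,2)$.
\end{theorem}

With one additional lemma, the same proof gives a result for every
M\'etivier group.

\begin{theorem}\label{general}
Let $G$ be a M\'etivier group with a sublaplacian $L$. There is
$r_0=r_0(G,L)\ge1$, with $r_0>1$ if $d\ge2$, such that \eqref{main}
holds whenever $1\le r\le r_0$ and $s+n\theta>n$. In particular, if
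$d\ge2$, then $\cP_\mu$ is bounded from $L^r(G)$ to $L^{r'}(G)$ for all
$r>1$ close enough to $1$.
\end{theorem}

The next theorem shows that the exception in Theorem~\ref{Htype} is
necessary. It also shows that in Theorem~\ref{general} no $r_0>1$
depending only on $d$ will do, and that some condition on $p,q$ is
needed. We do not determine the optimal range for a given group which
is not of $H$-type.

\begin{theorem}\label{false}
\leavevmode
\begin{enumerate}
\item[(a)] There is a M\'etivier group with $n=d=2$ and a sublaplacian
for which \eqref{main} fails for all $p,q$ when $r>10/9$; note that
$p_*(2)=6/5$. For any given $d\ge2$ and $r>1$, there is a M\'etivier
group with $d$-dimensional centre and a sublaplacian for which
\eqref{main} fails for all $p,q$.
\item[(b)] For the standard sublaplacian on $\HH_n$, \eqref{main} fails
when $r=1$ and $p=q=2$.
\item[(c)] If $n\ge2$, there is a sublaplacian on $\HH_n$ for which
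\eqref{main} fails when $r=1$ and $\theta<(n-1)/(2n)$.
\end{enumerate}
\end{theorem}

We now describe the method. A Fourier transform in the centre writes
$\cP_\mu$ as a series built from spectral projections of twisted
Laplacians. We treat the central variable as in \cite{CC} (see also
\cite{LS}), by duality, Minkowski's inequality and Theorem~\ref{ST}.
The use of that theorem is unavoidable, by Remark~\ref{necessary}.

The simplification is in the other variable. The proof in \cite{CC},
like the recent related work \cite{BF}, draws on the sharp
eigenfunction bounds of H.~Koch and F.~Ricci \cite{KR}, and it sums the
series in four regions of exponents. We use only the value of the
projection kernel on the diagonal. This leads to the single series
$\sum_k(k+1)^{-s-\theta}$, which converges in every case where the
theorem is true. Interpolating the trivial bounds for these projections
is M\"uller's idea for $d=1$ and $q=p'$ (see \cite{Mu} and the account
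in \cite[\S4]{BBG}). Our observation is that it suffices for all the
exponents. We also dispense with the Radon transform and with a
separate treatment of $\HH_n$.

Section~2 recalls the spectral resolution of $L$, and Section~3 proves
Theorem~\ref{Htype}. Theorems~\ref{general} and~\ref{false} are proved
in Sections~4 and~5, which are not needed for Theorem~\ref{Htype}. We
write $A\lesssim B$ for $A\le CB$, where $C$ may depend on $G$, $L$ and
the exponents.

\section{Spectral resolution of the sublaplacian}

Let $G$ be a M\'etivier group, and put
$f^\eta(x)=\int f(x,u)e^{-i\eta\cdot u}\,du$. For bounded Borel
functions $F$ one has, for almost every $\eta$,
\begin{equation}\label{calculus}
(F(L)f)^\eta=F(L_\eta)f^\eta,\qquad
L_\eta=-\sum_{j=1}^{2n}\Big(\partial_{x_j}+\frac i2(J_\eta x)_j\Big)^2 .
\end{equation}
For this standard fact and the normal form below, see for instance
\cite[\S3]{N2}.

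For $\eta\ne0$ the eigenvalues of $J_\eta$ are $\pm ib_j(\eta)$, where
$0<b_1\le\dots\le b_n$. We call the $b_j$ the \emph{frequencies}. They
are continuous and homogeneous of degree one, and hence comparable to
$|\eta|$. The space $\mathfrak v$ is an orthogonal sum of $n$ planes,
on the $j$th of which $J_\eta$ is $b_j(\eta)$ times a rotation by a
right angle. We choose the planes as Borel functions of $\eta/|\eta|$
and denote the components of $x$ by $x^{(j)}$.

Thus $L_\eta$ is a sum of $n$ twisted Laplacians, each in two
variables. Their classical diagonalization \cite[\S\S1.3, 2.1]{Th}
gives
\[
L_\eta=\sum_{\alpha\in\NN^n}\lambda_\alpha(\eta)\Pi_\alpha^\eta,
\qquad
\lambda_\alpha(\eta)=\sum_{j=1}^n(2\alpha_j+1)b_j(\eta),
\]
where $\NN=\{0,1,\dots\}$. The $\Pi_\alpha^\eta$ are mutually
orthogonal projections on $L^2(\mathfrak v)$ with sum $I$, and their
kernels are
\begin{equation}\label{kernel}
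K_\alpha^\eta(x,y)=e^{\frac i2\langle J_\eta x,y\rangle}
\prod_{j=1}^n\frac{b_j(\eta)}{2\pi}\,
\ell_{\alpha_j}\Big(\frac{b_j(\eta)}2\,|x^{(j)}-y^{(j)}|^2\Big).
\end{equation}
Here $\ell_k(t)$ is $e^{-t/2}$ times the $k$th Laguerre polynomial, so
that $\ell_k(0)=1$.

The following lemma replaces the Koch--Ricci estimates.

\begin{lemma}\label{projection}
Let $A\subset\NN^n$ be finite and
$\Pi_A^\eta=\sum_{\alpha\in A}\Pi_\alpha^\eta$. For $1\le p\le2$,
\[
\|\Pi_A^\eta g\|_2\lesssim
\big(\#A\,|\eta|^n\big)^{\frac1p-\frac12}\|g\|_p .
\]
\end{lemma}

\begin{proof}
Since $\Pi_A^\eta$ is an orthogonal projection, its kernel $K$
satisfies
\[
\int|K(x,y)|^2dx=K(y,y)=\#A\prod_{j=1}^n\frac{b_j(\eta)}{2\pi}
\lesssim\#A\,|\eta|^n .
\]
This gives the case $p=1$. The case $p=2$ is trivial, and the
Riesz--Thorin theorem gives the rest.
\end{proof}

\begin{proposition}\label{resolution}
For a Schwartz function $f$ we have
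$\cP_\mu f=\sum_\alpha\cP_{\mu,\alpha}f$, uniformly on $G$, where
\begin{equation}\label{piece}
\cP_{\mu,\alpha}f(x,u)=\frac1{(2\pi)^d\mu}\int_S
|\eta|^d\,e^{i\eta\cdot u}\,\Pi_\alpha^\eta f^\eta(x)\,d\sigma(\omega),
\qquad \eta=\frac{\mu\,\omega}{\lambda_\alpha(\omega)} .
\end{equation}
Moreover, $\one_I(L)f=\int_I\cP_\mu f\,d\mu$ for compact intervals
$I\subset(0,\infty)$.
\end{proposition}

\begin{proof}
We have $\|\Pi_\alpha^\eta\|_{1\to\infty}
=\|\Pi_\alpha^\eta\|_{1\to2}^2\lesssim|\eta|^n$, and so
\[
|\cP_{\mu,\alpha}f|\lesssim
\mu^{n+d-1}(1+|\alpha|)^{-n-d}\|f\|_{L^1(G)} .
\]
Hence the series converges uniformly, and at each point of $G$ its sum
is continuous in $\mu$. By \eqref{calculus} and Fourier inversion,
\[
\one_I(L)f(x,u)=(2\pi)^{-d}\sum_\alpha\int_{\lambda_\alpha(\eta)\in I}
e^{i\eta\cdot u}\,\Pi_\alpha^\eta f^\eta(x)\,d\eta .
\]
Substitute $\eta=\mu\omega/\lambda_\alpha(\omega)$, for which
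$d\eta=|\eta|^d\mu^{-1}d\mu\,d\sigma(\omega)$. The right-hand side
becomes $\int_I\sum_\alpha\cP_{\mu,\alpha}f\,d\mu$, and both assertions
follow.
\end{proof}

\section{Restriction estimates for groups of $H$-type}

We begin with a conditional statement, valid on any M\'etivier group.
For $w$ in the simplex $W=\{w\in[0,1]^n:\sum w_j=1\}$, put
$b_w=\sum w_jb_j$. Each $\lambda_\alpha$ equals $(2|\alpha|+n)b_w$ for
some $w\in W$. Consider the Euclidean inequality
\begin{equation}\label{R}
\Big(\int_S\Big|\widehat h\Big(\frac{\omega}{b_w(\omega)}\Big)\Big|^2
d\sigma(\omega)\Big)^{1/2}\lesssim\|h\|_{r},
\qquad\text{uniformly in }w\in W .
\end{equation}

\begin{proposition}\label{conditional}
Assume \eqref{R}. Let $A$ be a nonempty set of multi-indices of length
$k$ for which the functions $\lambda_\alpha$ all coincide. Then
\[
\Big\|\sum_{\alpha\in A}\cP_{\mu,\alpha}f\Big\|_{r',q}\lesssim
\mu^{s+n\theta-1}\,\frac{(\#A)^\theta}{(2k+n)^{s+n\theta}}\,
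\|f\|_{r,p}.
\]
\end{proposition}

\begin{proof}
Put $\rho=\mu/(2k+n)$. For all $\alpha\in A$ the point $\eta$ in
\eqref{piece} is $\rho\,\omega/b_w(\omega)$, with a common $w$, and
$|\eta|$ is comparable to $\rho$. For a Schwartz function $g$ on $G$,
Lemma~\ref{projection} with the exponents $p$ and $q'$ gives
\begin{align*}
\Big|\sum_{\alpha\in A}\langle\cP_{\mu,\alpha}f,g\rangle\Big|
&=\frac1{(2\pi)^d\mu}\Big|\int_S|\eta|^d
\langle\Pi_A^\eta f^\eta,\Pi_A^\eta g^\eta\rangle\,d\sigma\Big|\\
&\lesssim\mu^{-1}\rho^{d}\,(\#A\,\rho^n)^\theta
\int_S\|f^\eta\|_p\|g^\eta\|_{q'}\,d\sigma .
\end{align*}
Since $p\le2$, Minkowski's inequality and the dilate of \eqref{R} by
$\rho$ give
\[
\Big(\int_S\|f^\eta\|_p^2\,d\sigma\Big)^{1/2}
\le\Big\|\Big(\int_S|f^\eta|^2\,d\sigma\Big)^{1/2}\Big\|_p
\lesssim\rho^{-d/r'}\|f\|_{r,p}.
\]
The same holds for $g$, with $q'$ in place of $p$. As $d-2d/r'=s$, the
Cauchy--Schwarz inequality bounds the pairing by a constant times
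\[
\mu^{-1}\rho^{s+n\theta}(\#A)^\theta\|f\|_{r,p}\|g\|_{r,q'} .
\]
The proposition follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Htype}]
All the frequencies equal $|\eta|$, so \eqref{R} is Theorem~\ref{ST},
and we may take $A=\{\alpha:|\alpha|=k\}$. This set has at most
$(k+1)^{n-1}$ elements. Summing over $k$, we obtain
\[
\|\cP_\mu f\|_{r',q}\lesssim\mu^{s+n\theta-1}\|f\|_{r,p}
\sum_{k=0}^\infty(k+1)^{-s-\theta}.
\]
The condition $r\le p_*(d)$ says that $s\ge2d/(d+1)$. Therefore
$s+\theta>1$, unless $d=1$ and $p=q=2$.
\end{proof}

\begin{remark}\label{necessary}
On a group of $H$-type, let $f(x,u)=e^{-|x|^2/4}h(u)$. All the terms
$\langle\cP_{n,\alpha}f,f\rangle$ are nonnegative, and the one with
$\alpha=0$ is a positive multiple of $\int_S|\widehat h|^2d\sigma$.
Thus \eqref{main} implies the Stein--Tomas inequality with the same
$r$. In particular $r\le p_*(d)$ is necessary, as noted in \cite{CC}.
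\end{remark}

\section{Restriction estimates for general M\'etivier groups}

In general the surfaces $\{b_w=1\}$ in \eqref{R} need not be smooth or
have nonzero curvature. The M\'etivier condition still forces some
Fourier decay. To prove this we use the following classical facts.

\begin{enumerate}
\item[(i)] If $H_0,H_1$ are Hermitian matrices, the eigenvalues of
$H_0+\tau H_1$, with multiplicity, can be listed as real analytic
functions of $\tau\in\RR$ (Rellich's theorem, \cite[II.6]{Ka}).
\item[(ii)] A set defined from semialgebraic sets by a first-order
formula is semialgebraic. The members of a semialgebraic family of
subsets of $\RR$ have a bounded number of components. A semialgebraic
function of one variable is $C^2$ off a finite set. If it is positive
on $(0,1)$, then for some $M$ it exceeds $\delta^M$ at all small
$\delta>0$. See \cite{BCR}.
\item[(iii)] If $\phi$ is real and $C^2$ on an interval $I$, and
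$\phi'$ is monotone with $|\phi'|\ge a>0$, then
$|\int_Ie^{i\phi}\kappa|\le
Ca^{-1}(\|\kappa\|_\infty+\|\kappa'\|_1)$ for smooth $\kappa$
(van der Corput's lemma, \cite[Ch.~VIII]{St}).
\end{enumerate}
The use of (ii) to bound oscillatory integrals uniformly is in the
spirit of \cite{BGZZ}.

\begin{lemma}\label{decay}
Let $d\ge2$ and
$\Phi_w(u)=\int_Se^{iu\cdot\omega/b_w(\omega)}d\sigma(\omega)$. There
is $\gamma>0$ such that $|\Phi_w(u)|\lesssim(1+|u|)^{-\gamma}$,
uniformly in $w\in W$.
\end{lemma}

\begin{proof}
We may assume that $u=|u|e$ with $|u|\ge1$ and $e\in S$. Write
\[
\omega=\frac{2te+(1-t^2)\zeta}{1+t^2},\qquad
t\in[-1,1],\quad\zeta\in S\cap e^\perp .
\]
Then $d\sigma=\kappa(t)\,dt\,d\zeta$, where
$\kappa(t)=2(1-t^2)^{d-2}(1+t^2)^{1-d}$. It suffices to estimate
\begin{equation}\label{osc}
\int_{-1}^1e^{i|u|\phi(t)}\kappa(t)\,dt,\qquad
\phi(t)=\frac{2t}{b_w(2te+(1-t^2)\zeta)},
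\end{equation}
uniformly in $w,e,\zeta$. The phase $\phi$ is a continuous
semialgebraic function of $(t,w,e,\zeta)$ on a compact set.

We claim that $\phi$ is constant on no interval. Put
$\tau=2t/(1-t^2)$, so that $\phi=\tau/b_w(\zeta+\tau e)$. By (i), the
eigenvalues of $iJ_{\zeta+\tau e}$ are analytic on $\RR$. By the
M\'etivier condition they never vanish, so $n$ of them are positive on
all of $\RR$. Every interval contains a subinterval on which their
order is fixed. There $b_w(\zeta+\tau e)$ agrees with a convex
combination $\beta(\tau)$ of these $n$ functions. If $\phi$ were equal
to a constant $a$ on that subinterval, analyticity would give
$\tau=a\beta(\tau)$ on $\RR$. This is impossible because $\beta>0$.

For $0<\delta\le2$, let $\Omega(\delta)$ be the least oscillation of
$\phi$ on a closed subinterval of $[-1,1]$ of length $\delta$, the
minimum being taken also over $w,e,\zeta$. By the claim and
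compactness, $\Omega$ is positive. It is nondecreasing and
semialgebraic, so (ii) gives $\Omega(\delta)\gtrsim\delta^M$ for some
$M\ge1$.

By (ii) again, up to a finite set $[-1,1]$ is a union of a bounded
number of disjoint intervals on which $\phi$ is $C^2$ and $\phi'$ is
monotone. In each of them the set $\{|\phi'|\le\varepsilon\}$ is an
interval on which $\phi$ oscillates by at most $2\varepsilon$. Its
length is therefore $O(\varepsilon^{1/M})$. Applying (iii) to the
remaining intervals, we see that \eqref{osc} is
$O(\varepsilon^{1/M}+(\varepsilon|u|)^{-1})$. The choice
$\varepsilon=|u|^{-1/2}$ proves the lemma with $\gamma=1/(2M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
For $r=1$, \eqref{R} is trivial. For $d\ge2$ we pass from decay to
restriction by Stein's original argument \cite[Ch.~VIII]{St}. The
square of the left-hand side of \eqref{R} is
\[
\langle h*\Phi_w,h\rangle\le\|\Phi_w\|_{r'/2}\|h\|_r^2,
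\]
by Young's inequality. So Lemma~\ref{decay} gives \eqref{R} whenever
$r'>2d/\gamma$. Now apply Proposition~\ref{conditional} to each set
$A=\{\alpha\}$. The series
$\sum_{\alpha\in\NN^n}(2|\alpha|+n)^{-s-n\theta}$ converges when
$s+n\theta>n$. For $p=q'=r$ this condition reads $(d+n)(2/r-1)>n$,
which holds for $r$ near $1$.
\end{proof}

\section{Counterexamples}

\subsection{Centres of dimension at least two}
We construct an eigenvalue of $L_\eta$ whose level surface is flat to
high order at one point, and apply Knapp's example there. In the
smallest case the construction uses the familiar splitting of
$\mathfrak{so}(4)$ into left and right multiplications by quaternions;
compare \cite{MM}.

\begin{proof}[Proof of Theorem~\ref{false}\,(a)]
Take real skew-symmetric $m\times m$ matrices $E_\eta,E'_\eta$, linear
in $\eta\in\RR^d$, such that
\[
E_\eta^2=(E'_\eta)^2=-|\eta|^2I,\qquad E_\eta E'_\xi=E'_\xi E_\eta .
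\]
For $d=2$ we take $m=4$ and use left and right multiplication by the
quaternion $\eta_1\mathbf i+\eta_2\mathbf j$. For any $d$ we may use
$\Gamma_\eta\otimes I$ and $I\otimes\Gamma_\eta$, where $\Gamma_\eta$
is Clifford multiplication on a real Clifford module.

The matrices $E_\eta$ and $E'_\xi$ have trace zero. So does their
product, since conjugation by $E_\zeta$, with $0\ne\zeta\perp\eta$,
changes its sign. Hence $E_\eta+E'_\xi$ has the eigenvalues
$\pm i|\eta|\pm i|\xi|$, each choice of signs occurring $m/4$ times.

Fix an integer $N\ge1$ and let $2n=Nm$. Write $\eta=(\eta_1,\eta')$ and
$T_j\eta=(\varepsilon\eta_1,\sqrt j\,\eta')$, with $\varepsilon>0$.
Define $G$ and $L$ by
\[
J_\eta=\bigoplus_{j=1}^N\big(E_\eta+a_jE'_{T_j\eta}\big),
\]
where $a_1,\dots,a_N$ solve the Vandermonde system
\begin{equation}\label{vandermonde}
2\sum_{j=1}^Na_j\,j^k=-(n+2N)\,\varepsilon^{2k-1},
\qquad k=1,\dots,N .
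\end{equation}
Since $a_j=O(\varepsilon)$, we can fix $\varepsilon$ so small that
$|a_j|\,|T_j\eta|\le|\eta|/2$ for all $j$ and $\eta$. The frequencies
of the $j$th block are then $|\eta|\pm a_j|T_j\eta|$, each sign
occurring $m/4$ times. They are positive for $\eta\ne0$, so $G$ is a
M\'etivier group.

The sum of all the frequencies is $n|\eta|$. In each block select one
plane with frequency $|\eta|+a_j|T_j\eta|$. The multi-index equal to
$1$ on these planes and $0$ on the others gives the eigenvalue
\[
\lambda(\eta)=(n+2N)|\eta|+2\sum_{j=1}^Na_j|T_j\eta|
\]
of $L_\eta$. In the Taylor series of $\lambda(1,\eta')$, the
coefficient of $|\eta'|^{2k}$ is
\[
\binom{1/2}{k}\Big(n+2N+2\varepsilon^{1-2k}\sum_{j=1}^Na_jj^k\Big),
\]
which vanishes for $1\le k\le N$ by \eqref{vandermonde}. Put $M=2N+2$
and $e_1=(1,0)$. By homogeneity, for small $\delta$ the function
$\lambda$ maps the box
\[
Q_\delta=\{\eta:\ |\eta_1-1|\le\delta^M,\ |\eta'|\le\delta\}
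\]
into an interval $I_\delta$ of length $O(\delta^M)$ centred at
$\lambda(e_1)>0$.

On each block the eigenvalues of $iJ_\eta$ have constant multiplicity,
so near $e_1$ the invariant planes can be chosen continuously. Formula
\eqref{kernel} with $y=0$ then provides Schwartz functions $g_\eta$,
depending continuously on $\eta$ in $L^2$, with $\|g_\eta\|_2=1$ and
$L_\eta g_\eta=\lambda(\eta)g_\eta$. Let $g=g_{e_1}$. For small
$\delta$ and $\eta\in Q_\delta$,
\[
\|\one_{I_\delta}(L_\eta)g\|_2\ge|\langle g,g_\eta\rangle|\ge\tfrac12 .
\]

Take $f(x,u)=g(x)h(u)$, with
$\widehat h(\eta)=\chi(\delta^{-M}(\eta_1-1),\delta^{-1}\eta')$. Here
$\chi\in C_c^\infty(\RR^d)$ is fixed so that $\widehat h=1$ on
$Q_\delta$. Then $\|h\|_r=C\delta^{(M+d-1)/r'}$. If \eqref{main} holds,
then \eqref{calculus}, Proposition~\ref{resolution} and H\"older's
inequality give
\begin{align*}
\delta^{M+d-1}\lesssim\|\one_{I_\delta}(L)f\|_2^2
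&=\int_{I_\delta}\langle\cP_\mu f,f\rangle\,d\mu\\
&\lesssim\delta^M\|f\|_{r,p}\|f\|_{r,q'}
\lesssim\delta^{M+2(M+d-1)/r'} .
\end{align*}
Letting $\delta\to0$, we find that
\[
r'\ge\frac{2(2N+d+1)}{d-1}.
\]
Any given $r>1$ violates this for large $N$. For $d=2$, $m=4$ and $N=1$
we have $n=2$, and the condition is $r\le10/9$.
\end{proof}

\begin{remark}
In the last case one can take $\varepsilon=1/4$. Then $\mathfrak v$ is
the space of quaternions and
\[
J_\eta x=(\eta_1\mathbf i+\eta_2\mathbf j)\,x
-x\,\big(\tfrac18\eta_1\mathbf i+\tfrac12\eta_2\mathbf j\big),
\qquad
b_{1,2}(\eta)=|\eta|\mp\tfrac18\sqrt{\eta_1^2+16\eta_2^2}.
\]
The eigenvalue $\lambda=3b_1+b_2$ satisfies
\[
\lambda(1,t)=4\sqrt{1+t^2}-\tfrac14\sqrt{1+16t^2}
=\tfrac{15}4+O(t^4).
\]
\end{remark}

\subsection{One-dimensional centres}
Let $d=1$ and $\rho_\alpha=1/\lambda_\alpha(1)$. Here the obstruction
comes from the inner $L^1$ norm. A Riesz product lets us prescribe many
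of the functions $f^{\rho_\alpha}$ at once without increasing that
norm. Call a finite set $A\subset\NN^n$ \emph{dissociate} if
$\sum_{\alpha\in A}k_\alpha\rho_\alpha\ne0$ whenever the integers
$k_\alpha\in[-2,2]$ are not all zero.

\begin{lemma}\label{riesz}
Suppose that $d=1$ and that \eqref{main} holds with $r=1$. If $N\ge1$
and $A$ is a dissociate set of multi-indices of length at most $N$,
then
\[
\sum_{\alpha\in A}\rho_\alpha\lesssim N^{2n\theta},
\]
with a constant independent of $A$ and $N$.
\end{lemma}

\begin{proof}
Let $B\subset\mathfrak v$ be the ball of radius $C_0N$ about the
origin, where $C_0$ is a large constant. We first find, for each
$\alpha\in A$, a function $g_\alpha$ with
\begin{equation}\label{bounded}
g_\alpha\in C_c^\infty(B),\qquad|g_\alpha|\le1,\qquad
\|\Pi_\alpha^{\rho_\alpha}g_\alpha\|_2^2\gtrsim|B| .
\end{equation}
Write $\Pi$ for this projection, $K$ for its kernel, and $D$ for the
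constant $K(x,x)=\int|K(x,y)|^2dy$. The Laguerre identities
$\int_0^\infty\ell_k^2\,dt=1$ and $\int_0^\infty t\ell_k^2\,dt=2k+1$
give
\[
\int|x-y|^2|K(x,y)|^2dy
=D\sum_{j=1}^n\frac{2(2\alpha_j+1)}{\rho_\alpha b_j(1)}\lesssim DN^2 .
\]
So we can fix $C_0$, independently of $\alpha$ and $N$, such that
$\int_B|K(x,y)|^2dy\ge D/2$ for $x\in\frac12B$.

Let $M$ be the supremum of $\|\Pi g\|_2$ over all $g\in C_c^\infty(B)$
with $|g|\le1$. Since
$\langle\Pi h,g\rangle=\langle\Pi h,\Pi g\rangle$, we have
$\int_B|\Pi h|\le M\|\Pi h\|_2$ for every $h\in L^2$. Apply this to
$h=\sum_{j\le k}\pm h_j$, where $\{h_j\}$ is an orthonormal basis of
$L^2(B)$, and average over the signs. Use Khintchine's inequality
$\mathbb E|\sum\pm z_j|\gtrsim(\sum|z_j|^2)^{1/2}$ on the left and the
Cauchy--Schwarz inequality on the right. Letting $k\to\infty$, we get
\[
\int_B\Big(\sum_j|\Pi h_j(x)|^2\Big)^{1/2}dx
\lesssim M\Big(\sum_j\|\Pi h_j\|_2^2\Big)^{1/2}.
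\]
By Parseval's identity, $\sum_j|\Pi h_j(x)|^2=\int_B|K(x,y)|^2dy$.
Hence $|B|D^{1/2}\lesssim M(D|B|)^{1/2}$, which proves \eqref{bounded}.

Since $A$ is dissociate, the sums $\sum k_\alpha\rho_\alpha$ with
$k_\alpha\in\{0,\pm1\}$ are distinct. Choose a Schwartz function
$\psi\ge0$ on $\RR$, of integral $1$, whose Fourier transform vanishes
at all nonzero differences of these sums. Choose
$\chi\in C_c^\infty(2B)$ with $0\le\chi\le1$ and $\chi=1$ on $B$. Put
\[
f(x,u)=\chi(x)\psi(u)\prod_{\alpha\in A}
\Big(1+\operatorname{Re}\big(g_\alpha(x)e^{i\rho_\alpha u}\big)\Big).
\]
This is a nonnegative Schwartz function. Expanding the product, we see
that $\int f(x,u)\,du=\chi(x)$ and that $f^{\rho_\alpha}=g_\alpha/2$
for $\alpha\in A$. Every $\alpha$ and every $\omega=\pm1$ in
\eqref{piece} contributes a nonnegative term to
$\langle\cP_1f,f\rangle$. Therefore \eqref{bounded} and \eqref{main}
give
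\[
|B|\sum_{\alpha\in A}\rho_\alpha\lesssim\langle\cP_1f,f\rangle
\lesssim\|f\|_{1,p}\|f\|_{1,q'}=\|\chi\|_p\|\chi\|_{q'}
\lesssim|B|^{1+\theta}.
\]
As $|B|$ is a constant times $N^{2n}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{false}\,(b)]
Here $\rho_\alpha=1/(2|\alpha|+n)$. For each odd prime $\nu$ choose one
multi-index of length $n(\nu-1)/2$, so that $\rho_\alpha=1/(n\nu)$. Any
finite set of these multi-indices is dissociate, because a relation
$\sum k_\nu/\nu=0$ forces each $\nu$ to divide $k_\nu$. If \eqref{main}
held with $\theta=0$, Lemma~\ref{riesz} would show that the sum of the
reciprocals of the primes is finite, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{false}\,(c)]
Choose $J_1$ so that its frequencies $b=(b_1,\dots,b_n)$ are
algebraically independent over $\mathbb Q$. The resulting group is
isomorphic to $\HH_n$. For large $N$, let $A$ consist of those $\alpha$
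for which the vector $v=2\alpha+(1,\dots,1)$ has a prime in $(N,2N]$ as
its first entry and has all other entries at most $N$. Then
$|\alpha|\le nN$ and $\rho_\alpha=1/(v\cdot b)\gtrsim1/N$. By
Chebyshev's estimate for primes, $\#A\gtrsim N^n/\log N$.

The vectors $v$ are primitive with positive entries, so no two are
proportional. The rational functions $z\mapsto1/(v\cdot z)$ thus have
their poles on different hyperplanes, and are linearly independent. By
algebraic independence, an integer relation among their values at $b$
would hold identically. Hence $A$ is dissociate. If \eqref{main} holds,
Lemma~\ref{riesz} gives $N^{n-1}/\log N\lesssim N^{2n\theta}$, and so
$\theta\ge(n-1)/(2n)$.
\end{proof}

\end{document}
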